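\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{ex}{Example}

\newcommand{\sO}{\widetilde{O}}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rem}{\mathbin{\mathrm{rem}}}

\title{Lexicographic Gr\"obner bases in two variables modulo\\ a univariate polynomial, in softly optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
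\maketitle

\begin{abstract}
Let $k$ be a field, $T\in k[x]$ a monic polynomial of degree $e$, and $f_1,\dots,f_t\in k[x,y]$ polynomials reduced modulo $T$, of degree at most $d$ in $y$. We give a Las Vegas algorithm that computes the reduced lexicographic Gr\"obner basis of $\id{f_1,\dots,f_t,T}$ in an expected $\sO((t+s)de)$ operations in $k$, where $s$ is the number of elements of the basis. Up to logarithmic factors, this is the dense size of the input and the output. Nothing is assumed about $k$, $T$ or the $f_i$. The previous bound, for $T=x^e$, was $\sO(td^2e+s^2de)$. We also show that after a precomputation of cost $\sO(tde)$, each normal form costs $\sO(de)$. The main tool is a consequence of the Brian\c con--Skoda theorem: $r$ random elements generate such an ideal up to a denominator in $k[x]$ of degree at most $3e/r$.
\end{abstract}

\section{Introduction}

\subsection{Context and results}

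Dahan~\cite{Da22} showed that an ideal $\id{a,b,T}$, with $a,b\in k[x,y]$ and $T\in k[x]$, can be computed by a Euclidean algorithm without losing its multiplicities. His main theorem expresses it as a product of ideals given by minimal lexicographic Gr\"obner bases (lexGbs, always for $x\prec y$). It assumes that $k$ is perfect, and that neither $a$ nor $b$ is nilpotent modulo a primary factor of $T$. He left open the removal of this last assumption, the analysis of the cost, and the use of fast Euclidean techniques.

We treat the same problem for any number of generators and without these assumptions, and we determine its worst-case cost up to logarithmic factors. The algorithm is built around normal forms, which it computes along a factorization of $T$.

\begin{ex}[Computing a normal form]
Let $I=\id{y^2+x,\,xy,\,x^2}$ and $v=y^3+y^2+1$. Split $T=x^2$ as $x\cdot x$. We have $I+\id x=\id{y^2,x}$ and $I:x=\id{y,x}$. The remainder of $v$ modulo the first ideal is $1$. Next we look for $w$ with $v-1\equiv xw \bmod I$. Subtracting $(y+1)(y^2+x)$ from $v-1$ gives $w=-y-1$. The remainder of $w$ modulo $I:x$ is $-1$, so the normal form of $v$ is $1-x$.\qed
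\end{ex}

The difficult step is to find $w$. With $r$ generators, structured linear algebra does this at a cost per polynomial that is $r$ times too large. We compensate by working at a precision in $x$ that is $r$ times smaller. The next example shows why this can be possible.

\begin{ex}[Few generators and a small denominator]
The ideal $I=\id{x,y}^e$ needs $e+1$ generators. If $r$ divides $e$, the $r+1$ monomials $x^{je/r}y^{e-je/r}$, $0\le j\le r$, already generate an ideal that contains $x^{e/r}I$.\qed
\end{ex}

Proposition~\ref{prop:key} shows that every ideal behaves in this way when the generators are chosen at random. Taking $r=1,3,7,\dots$ gives a tower of logarithmic height. At each level, the number of generators times the precision is $O(e)$.

\paragraph{Main results}
Costs count operations in $k$, including random choices, and $\sO$ hides logarithmic factors.

\begin{Theo}\label{th:main}
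Let $k$ be any field and $t,d,e\ge1$. Let $T\in k[x]$ be monic of degree $e$, and let $f_1,\dots,f_t\in k[x,y]$ satisfy $\deg_x f_i<e$ and $\deg_y f_i\le d$. Put $I=\id{f_1,\dots,f_t,T}$, and let $s$ be the number of elements of its reduced lexGb.
\begin{enumerate}
\item[(i)] A Las Vegas algorithm of expected cost $\sO(tde)$ computes the leading monomials of this basis, together with a data structure for normal forms. With this structure, the normal form modulo $I$ of any polynomial of degrees $O(e)$ in $x$ and $O(d)$ in $y$ is computed deterministically in $\sO(de)$ operations.
\item[(ii)] The reduced lexGb of $I$ can be computed by a Las Vegas algorithm of expected cost $\sO((t+s)de)$.
\end{enumerate}
\end{Theo}

For two generators, the setting of~\cite{Da22}, the staircase and ideal membership thus cost $\sO(de)$, and the reduced basis costs $\sO(sde)$.

\paragraph{Optimality}
The input has $t(d+1)e$ coefficients. The term $sde$ is also necessary. Take $k=\mathbb Q$ and integers $0=e_0<\dots<e_{s-1}=e$ and $d=d_0>\dots>d_{s-1}=0$. The polynomials $\prod_{l=1}^{e_i}(x-l)\prod_{l=1}^{d_i}(y-l)$ form the reduced lexGb of a set of grid points. The last one, $T$, is squarefree, so the ideal is $\id{f_1,T}$ for some $f_1$ with $\deg_yf_1\le d$. When $3\le s\le\min(d,e)/2$, we can choose $e_i\ge e/2$ and $d_i\ge d/2$ for $0<i<s-1$. The basis then has at least $(s-2)de/4$ nonzero terms.

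\subsection{Previous and related work}

\paragraph{On the cost of lexGbs}
Lazard~\cite{La85} described the structure of bivariate lexGbs and related them to Hermite forms. For $T=x^e$ and a generator monic in $y$, Schost and St-Pierre~\cite{SS23} obtain the reduced basis from a Howell form in $\sO(td^\omega e)$ operations, where $\omega$ is the exponent of matrix multiplication. Again for $T=x^e$, Dahan~\cite{Da24} reports $\sO(td^2e)$ for a minimal basis and $\sO(td^2e+s^2de)$ for the reduced one. The second term comes from the normal form algorithm of~\cite{SS24}. Since $s\le d+1$, Theorem~\ref{th:main} improves all these bounds, for every $T$. Those algorithms are deterministic, whereas ours is randomized. Berthomieu, Neiger and Passe~\cite{BNP26} use structured matrices for ideals given without a modulus. We compare with them after Corollary~\ref{cor:nomod}. Quasi-linear reduction was known for sufficiently regular bases~\cite{HLa18}.

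\paragraph{About the half-gcd}
Moroz and Schost~\cite{MS16} compute a resultant modulo $x^e$ in $\sO(de)$ operations, in characteristic zero or at least $e$. Their half-gcd divides and conquers on the $x$-adic precision, through the ideals $I:x^j$. Our outer recursion takes up this idea. Fieker, Hofmann and Sircana~\cite{FHS20} compute resultants over principal Artinian rings, at a cost quadratic in $d$.

\paragraph{About the other tools}
Halving a dimension while doubling a degree is a familiar principle for polynomial matrices~\cite{SV05}. Presentation matrices and the Brian\c con--Skoda theorem both appear in the study of cores of ideals by Huneke and Swanson~\cite{HS95}. Lemma~\ref{lem:mix} combines a case of Rosenbrock's theorem~\cite{Ro70} with Keller-Gehrig's doubling~\cite{KG85}. Lemma~\ref{lem:cut} adapts the directed evaluation of van der Hoeven and Lecerf~\cite{HLe20} to moduli that are not squarefree, using the invertible/nilpotent splitting of~\cite{Da22}. The Appendix adapts the algorithm of Morf and Bitmead--Anderson~\cite{Mo80,BA80}, with preconditioning in the style of~\cite{KS91}.

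\subsection{Organization}

Section~\ref{sec:prem} contains preliminaries. Section~\ref{sec:tower} builds the tower. Section~\ref{sec:div} uses it to divide by a factor of the modulus and to compute colon ideals. Section~\ref{sec:gb} proves Theorem~\ref{th:main}, and Section~\ref{sec:concl} lists what remains open. The Appendix proves the result on structured matrices that we need.

\paragraph{Notations and conventions}
\begin{itemize}
\item $A=k[x]$ and $S=A[y]$. A monic element of $S$ is one that is monic in $y$. Dimensions are over $k$ unless stated otherwise.
\item For $q\in A$, the subscript $(q)$ denotes localization at the polynomials coprime to $q$. An object with coefficients in $A_{(q)}$ is called \emph{$q$-integral}, and can be reduced modulo $q^c$. The \emph{$q$-part} of a nonzero element of $A_{(q)}$ is the product of its primary factors at the primes dividing $q$.
\item Products, divisions by monic polynomials, extended gcds over a field, multiple remainders and Chinese remaindering take softly linear time~\cite{GG13}.
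\item Random elements are drawn uniformly and independently from a set $\Omega\subset k$ of size at least $Cd^4e$, for a large absolute constant $C$. If $k$ is too small, we work in an extension of degree $O(\log(2de))$. This changes neither the reduced basis nor normal forms.
\item An event is \emph{unlikely} if its probability is $O(d^3e/|\Omega|)$. Probabilities are bounded by the Schwartz--Zippel lemma.
\end{itemize}

\section{Preliminaries}\label{sec:prem}

\subsection{Finding a monic polynomial}

Let $T_0$ be the gcd of $T$ and of all the coefficients in $A$ of the $f_i$. Then $I=T_0I'$ with $I'=\id{f_1/T_0,\dots,f_t/T_0,T/T_0}$, and the initial ideal of $I$ is $x^{\deg T_0}$ times that of $I'$. Write $v=v_0+T_0v_1$ with $\deg_xv_0<\deg T_0$. The normal form of $v$ modulo $I$ is $v_0$ plus $T_0$ times the normal form of $v_1$ modulo $I'$. It therefore suffices to prove Theorem~\ref{th:main}(i) for $I'$, and \emph{we assume from now on that $T_0=1$}.

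\begin{Lem}\label{lem:monic}
A monic polynomial $a_0\in I$ of degree $d$ can be computed in $\sO(tde)$ operations.
\end{Lem}

\begin{proof}
Start with $Q=T$. For $i=1,\dots,t$ and $j=d,\dots,0$, let $z$ be the coefficient of $y^j$ in $f_i$. Set $T_{ij}=Q/\gcd(z^e,Q)$ and replace $Q$ by $Q/T_{ij}$. The $T_{ij}$ are pairwise coprime, and their product is $T$ because $T_0=1$. Modulo $T_{ij}$, the coefficient of $y^j$ in $f_i$ is a unit and the higher ones are nilpotent. Weierstrass factorization by quadratic Hensel lifting (\cite{Mu75}, see also \cite[\S2.3]{Da22}) gives a monic polynomial of degree $j$ in $\id{f_i,T_{ij}}$, in $\sO(d\deg T_{ij})$ operations. Multiply it by $y^{d-j}$, and combine the results by Chinese remaindering.
\end{proof}

A minimal lexGb of $I$ thus has at most $d+1$ elements, so $I$ is generated by $\mu:=\min(t,d)+1$ polynomials. We fix the least power of two $n\ge d+2$, so that $\mu<n$, and we set $a=y^{n-d}a_0\in I$.

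\subsection{Pieces of the ideal}

\begin{Def}
A \emph{piece} of $I$ is an ideal $J=(I:\Pi)+\id U$, where $\Pi,U\in A$ are monic, $U\ne1$ and $\Pi U$ divides $T$. We call $U$ its modulus and write $\eps=\deg U$. A piece is represented as $J=\id{a,U,g_1,\dots,g_\ell}$, with $\ell\le t+1$, $\deg_xg_j<\eps$ and $\deg_yg_j<n$.
\end{Def}

If $U=U_1U_2$ with nonconstant factors, then $J+\id{U_1}$ and $J:U_1=(I:\Pi U_1)+\id{U_2}$ are pieces, with moduli $U_1$ and $U_2$. Multiplication by $U_1$ gives the exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow S/(J:U_1)\longrightarrow S/J\longrightarrow S/(J+\id{U_1})\longrightarrow0 .
\end{equation}

\begin{Lem}\label{lem:mu}
For every piece $J$, the $S$-module $J/\id{a,U}$ is generated by $\mu$ elements.
\end{Lem}

\begin{proof}
Let $\phi_1,\dots,\phi_\mu$ generate $I$, and let $K$ be the module of all $u\in S^\mu$ such that $\Pi$ divides $\sum u_i\phi_i$. The map $u\mapsto\sum u_i\phi_i/\Pi$ sends $K$ onto $I:\Pi$, which in turn maps onto $J/\id{a,U}$. The module $S^\mu/K$ embeds in $S/\id\Pi$, so at each maximal ideal it is zero or has positive depth. By the Auslander--Buchsbaum formula, $K$ is locally free. Its rank is $\mu$ because it contains $\Pi S^\mu$. Finally, $S/\id{a,U}$ is the product of its localizations.
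\end{proof}

\subsection{Structured linear systems}

\begin{Lem}\label{lem:pert}
Let $M,\hat M$ be $q$-integral square matrices that are congruent modulo $q^c$. Suppose that $q^j\hat M^{-1}$ is $q$-integral for some $j<c$. Then $\det M/\det\hat M$ is a unit of $A_{(q)}$, and $q^jM^{-1}$ is $q$-integral and congruent to $q^j\hat M^{-1}$ modulo $q^{c-j}$.
\end{Lem}

\begin{proof}
The matrix $M\hat M^{-1}$ is congruent to $\Id$ modulo $q^{c-j}$, so it is invertible over $A_{(q)}$.
\end{proof}

The next result is proved in the Appendix.

\begin{Prop}\label{prop:solve}
Let $q\in A$ be monic of degree $\delta\ge1$, and let $c\ge17$. Let $M\in A^{\nu\times\nu}$ have entries of degree less than $c\delta$, and consist of Toeplitz blocks in at most $r$ block rows and $r$ block columns. A randomized algorithm of cost $\sO(r^2\nu c\delta)$ either reports failure or does all of the following.
\begin{itemize}
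\item It certifies that $M$ is nonsingular and that $q^2M^{-1}$ is $q$-integral.
\item It returns the degree of the $q$-part of $\det M$.
\item It returns data from which $q^2\bw M^{-1}\bmod q^c$ is computed in $\sO(r\nu c\delta)$ operations, for any row $\bw$ given modulo $q^c$.
\end{itemize}
If $qM^{-1}$ is $q$-integral, the probability of failure is $O(\nu^3\delta/|\Omega|)$.
\end{Prop}

\section{Approximating an ideal with few generators}\label{sec:tower}

In this section $J=\id{a,U,g_1,\dots,g_\ell}$ is represented like a piece. The only other property of $J$ that we use is the conclusion of Lemma~\ref{lem:mu}. We reduce the coefficients of $a$ modulo $U$ and set $B=S/\id a$, a free $A$-module of rank $n$. The image of $J$ in $B$ is denoted by $N$.

\subsection{Random combinations of the generators}

We use two classical theorems about a two-dimensional regular local ring $R$ with infinite residue field.
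\begin{itemize}
\item \emph{Hilbert--Burch} \cite[Thm.~20.15]{Ei95}. If $p$ elements generate an ideal of height two, their syzygy module is free of rank $p-1$. The $i$-th generator is a unit times the maximal minor of the syzygy matrix that omits the $i$-th coordinate.
\item \emph{Brian\c con--Skoda}, as proved by Lipman and Sathaye~\cite{LS81} (see also \cite[Ch.~13]{HS06}). For every ideal $\fa$ of $R$, the integral closure of $\fa^2$ is contained in $\fa$. In particular, $z^r\in\fa^{2r}$ with $r\ge1$ implies $z\in\fa$.
\end{itemize}

\begin{Prop}\label{prop:key}
Let $r\ge1$, let $\Lambda\in\Omega^{r\times\ell}$ be random, and set $h_i=\sum_j\Lambda_{ij}g_j$ and $J'=\id{a,U,h_1,\dots,h_r}$. Let $q$ be the monic generator of the annihilator of $J/J'$ in $A$. Except with probability at most $n\eps/|\Omega|$, we have $\deg q\le3\eps/r$, and $q=1$ if $r\ge\mu$.
\end{Prop}

\begin{proof}
Extending the field does not change $q$, so we may take $k$ algebraically closed. Let $\bar B=B/UB$, of dimension $n\eps$, and consider
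\[
\varphi_\Lambda:\bar B^r\to\bar B,\qquad u\mapsto\sum\nolimits_iu_ih_i .
\]
Its image is $J'/\id{a,U}$, and its matrix is linear in $\Lambda$. Except with probability $n\eps/|\Omega|$, the rank of $\varphi_\Lambda$ is the maximum over all of $k^{r\times\ell}$. We assume that this is the case.

Suppose that $r\ge\mu$. The module $J/\id{a,U}$ is generated by $r$ generic combinations of the $g_j$ at each of the finitely many maximal ideals of $\bar B$. Maximality of the rank then gives $J'=J$.

For any $r$, maximality implies $\varphi_{\Lambda'}(\ker\varphi_\Lambda)\subset\operatorname{im}\varphi_\Lambda$ for every $\Lambda'$, by a standard argument~\cite{Fl62}. Indeed, let $u\in\ker\varphi_\Lambda$ be a counterexample, and take vectors whose images form a basis of $\operatorname{im}\varphi_\Lambda$. For all but finitely many $\theta\in k$, the images under $\varphi_{\Lambda+\theta\Lambda'}$ of these vectors and of $u$ are independent, which contradicts maximality.

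Let $\fa\subset S$ be the ideal generated by the entries of all $u\in S^r$ with $\sum u_ih_i\in\id{a,U}$. Taking for $\Lambda'$ a matrix with a single nonzero entry gives $u_ig_j\in J'$. Hence
\begin{equation}\label{eq:aJ}
\fa J\subset J'.
\end{equation}
Now localize at a maximal ideal $\fm=\id{x-\xi,y-\eta}$ where $J/J'$ is nonzero. Then $J'\subset\fm$, and $\fa\subset\fm$ by~\eqref{eq:aJ}. Let $v$ be the multiplicity of $\xi$ as a root of $U$.

Apply the Hilbert--Burch theorem to the generators $a,U,h_1,\dots,h_r$ of $J'_\fm$. The minor that gives $U$ involves the $r$ coordinates attached to the $h_i$, and the entries in those coordinates lie in $\fa_\fm$. Therefore $(x-\xi)^v\in\fa_\fm^r$. This has two consequences. First, $v\ge r$. Second, $z=(x-\xi)^{\lceil2v/r\rceil}$ satisfies $z^r\in\fa_\fm^{2r}$, so $z\in\fa_\fm$ by the Brian\c con--Skoda theorem.

By~\eqref{eq:aJ}, $z$ annihilates $(J/J')_\fm$. Since $v\ge r$, we have $\lceil2v/r\rceil\le3v/r$. Summing over the roots of $U$ gives $\deg q\le3\eps/r$.
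\end{proof}

\subsection{Frames}

\begin{Def}
Let $\tau\le n$ be a power of two and $m=n/\tau$. The \emph{strings} of a column $\bb=(b_1,\dots,b_\tau)$ are the $n$ elements $y^jb_l$ with $0\le j<m$. Let $L$ be an ideal of $B$ that contains $U$. We call $\bb$ a \emph{frame of $L$ at $q$} if its strings form a basis of $L_{(q)}$ over $A_{(q)}$.
\end{Def}

Given a frame, each $v\in B\otimes_Ak(x)$ is uniquely written $v=[v]\bb$, where $[v]$ is a row of $\tau$ polynomials of $k(x)[y]$ of degree less than $m$. We have $v\in L_{(q)}$ if and only if $[v]$ is $q$-integral. For a column of elements, $[\,\cdot\,]$ is the matrix formed by these rows.

The \emph{relation matrix} $P=y^m\Id-[y^m\bb]$ is monic and $q$-integral, and $P\bb=0$. For any row $\bz$ we have $[\bz\bb]=\bz\rem P$, the remainder in the division $\bz=\bu P+\mathbf r$ with $\deg_y\mathbf r<m$.

Suppose that coefficients are taken modulo a polynomial of degree $\sO(\eps/\tau)$. Multiplying a row by a matrix, both of dimensions $O(\tau)$ and of degree $O(m)$ in $y$, and then reducing modulo $P$, costs
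\begin{equation}\label{eq:cost}
\sO(\tau^2\cdot m\cdot\eps/\tau)=\sO(n\eps).
\end{equation}
The reduction uses the inverse of the reversal of $P$ to order $O(m)$. This inverse is computed once, by Newton iteration, in $\sO(\tau n\eps)$ operations.

To turn generators into a frame, we multiply them by a random matrix. Let $\sigma=2^p\le n$ and $m'=n/\sigma$. A \emph{mixing matrix} of size $\sigma$ is a product
\[
W=R(y)\,\bigl(R_p+y^{2^{p-1}m'}R'_p\bigr)\cdots\bigl(R_2+y^{2m'}R'_2\bigr)\bigl(R_1+y^{m'}R'_1\bigr)\begin{pmatrix}\Id_\sigma\\0\end{pmatrix}.
\]
Here $R_j,R'_j\in k^{2\sigma\times2\sigma}$, and $R(y)\in k[y]^{\sigma\times2\sigma}$ has degree less than $m'$. All their coefficients are random.

\begin{Lem}\label{lem:mix}
Let $\kappa$ be a field containing $k$. Let $V$ be a $\kappa[y]$-module of dimension $n$ over $\kappa$, generated by a column $\bg$ of $\sigma$ elements. Except with probability at most $n(p+1)/|\Omega|$, the strings of $W\bg$ form a basis of $V$.
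\end{Lem}

\begin{proof}
The determinant of the strings is a polynomial of degree at most $n(p+1)$ in the random coefficients. It suffices to find coefficients in the algebraic closure of $\kappa$ for which it is nonzero. So we take $\kappa$ algebraically closed.

\emph{Some column of $\sigma$ elements works.} We show by induction on $\sigma\geq1$ that a module of dimension $\sigma m'$ with $\sigma$ generators has a basis $(y^jb_l)_{j<m',\,l\le\sigma}$. The case $\sigma=1$ is clear. Otherwise, write the module as a direct sum of cyclic modules, with generators $v_1,\dots,v_\sigma$ and annihilators $\phi_\sigma\mid\dots\mid\phi_1$. Choose $l<\sigma$ with $\deg\phi_l\ge m'\ge\deg\phi_{l+1}$, and then $\psi$ of degree $m'$ with $\phi_{l+1}\mid\psi\mid\phi_l$. The element $b=(\phi_l/\psi)v_l+v_{l+1}$ has annihilator $\psi$. The quotient by $\kappa[y]b$ has dimension $(\sigma-1)m'$ and does not need the generator $v_{l+1}$. Apply the induction hypothesis to this quotient, and lift.

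\emph{Every column is of the form $W\bg$.} Adding the entries $\bg_l$ one at a time gives integers $\delta_l\geq0$ such that the $y^j\bg_l$ with $j<\delta_l$ form a basis of $V$. Let $\mathcal L_j$ be the list of the $y^{cm'}\bg_l$ with $0\le c<2^j$ and with $c=0$ or $cm'<\delta_l$. It has at most $\sigma+n/m'=2\sigma$ entries. We have $\mathcal L_0=\bg$, and $\mathcal L_j$ is contained in $\mathcal L_{j-1}\cup y^{2^{j-1}m'}\mathcal L_{j-1}$. Suitable matrices $R_j,R_j'$ with entries $0$ and $1$ therefore produce $\mathcal L_1,\dots,\mathcal L_p$ in turn, padded with zeros. Every element of $V$ is a combination of $\mathcal L_p$ with coefficients of degree less than $m'$. So $R(y)$ can be chosen to produce any column.
\end{proof}

\subsection{The tower}

\paragraph{Overview of Algorithm~\ref{algo:tower} ``\texttt{Tower}''}
Fix a nonconstant monic divisor $U_1$ of $U$, and put $N^+=N+U_1B$. The algorithm builds two chains of ideals
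\[
UB=N_0\subset N_1\subset\dots\subset N_\lambda=N,\qquad U_1B=N^+_0\subset N^+_1\subset\dots\subset N^+_\lambda=N^+,
\]
with $N_i^+=N_i+U_1B$. To go from level $i$ to level $i+1$, it adds $2^i$ random combinations of the $g_j$. So $N_i$ is generated by $U$ and $2^i-1$ such combinations. We set $q_{-1}=q_0=U$. For $i\ge1$, $q_i$ is the monic generator of the annihilator of $N/N_i$ in $A$.

Level $i$ has a frame $\bb_i$ with $2^i$ entries, coordinates $[\,\cdot\,]_i$ and relation matrix $P_i$. The same objects for $N_i^+$ carry the superscript $+$. Frames are never expanded in $B$. They are only known through the matrices $C_i$ and $E_i$ that link consecutive levels. The precision used at level $i$ is $c_i=17+4(\log_2n-i)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$J=\id{a,U,g_1,\dots,g_\ell}$ and a nonconstant monic divisor $U_1$ of $U$.}
\KwOut{The $q_i$, the matrices $C_i,E_i,P_{i+1}$ of both towers, $\dim S/J$ and $\dim S/(J+\id{U_1})$.}
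$i\leftarrow0$;\quad $q_0\leftarrow U$;\quad $\bb_0\leftarrow(U)$;\quad $\bb_0^+\leftarrow(U_1)$;\quad $P_0\leftarrow a$;\quad $P_0^+\leftarrow a$\;
\While{$q_i\ne1$}{
 $q\leftarrow q_i$;\quad $\tau\leftarrow2^i$;\quad restart if $\tau>\mu$ or $\deg q>6\eps/\tau$\label{l:size}\;
 Draw a column $\bh$ of $\tau$ random combinations of the $g_j$, and a mixing matrix $W$ of size $2\tau$\;
 \For{each of the two towers, with the same $q$, $\bh$ and $W$}{
  $C_i\leftarrow q\bigl[W\binom{\bb_i}{\bh}\bigr]_i\bmod q^2$, which defines $\bb_{i+1}:=C_i\bb_i/q$\label{l:C}\;
  Compute $E_i=[\bb_i]_{i+1}$ and $P_{i+1}$ modulo $q^{c_{i+1}}$ by solving~\eqref{eq:sys}; restart if the solver fails or if they are not $q$-integral\label{l:solve}\;
  Compute the $q[g_j]_{i+1}$ and $q[\bh]_{i+1}$ modulo $q^2$; restart if $[\bh]_{i+1}$ is not $q$-integral\label{l:conv}\;
 }
 $q_{i+1}\leftarrow q/\gcd\bigl(q,\ \text{all coefficients of the }q[g_j]_{i+1}\bigr)$;\quad $i\leftarrow i+1$\label{l:q}\;
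}
\Return the data of the $\lambda:=i$ steps, and the dimensions obtained from~\eqref{eq:dim}\;
\caption{\texttt{Tower}$(J,U_1)$}\label{algo:tower}
\end{algorithm}

\begin{Prop}[Correctness of Algorithm~\ref{algo:tower}]\label{prop:tower}
The expected cost of \texttt{Tower} is $\sO(tn\eps)$. The dimensions it returns are correct, $\lambda\le\log_2n$, and the following hold for $0\le i\le\lambda$.
\begin{enumerate}
\item[(a)] $q_i\mid q_{i-1}$, $\ \deg q_i\le6\eps/2^i$, $\ q_iN\subset N_i$ and $q_iN^+\subset N_i^+$.
\item[(b)] $\bb_i$ has its entries in $N_i$ and is a frame of $N_i$ at $q_{i-1}$. The same holds for $\bb_i^+$ and $N_i^+$.
\item[(c)] If $i\ge1$, the entries of $\bb_i-\bb_i^+$ lie in $N_{i-1}^+$.
\end{enumerate}
\end{Prop}

\begin{proof}
We maintain the following additional invariant in both towers: $P_i$ is known modulo $q_{i-1}^{c_i}$, and the rows $q_i[g_j]_i$ are known modulo $q_i^2$. For $i=0$ these rows are $g_j$ in the first tower and $(U/U_1)g_j$ in the second.

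Consider one iteration and put $m=n/\tau$. Line~\ref{l:size} ensures $\tau\le\mu<n$, hence $2\tau\le n$. We describe the first tower. The argument for the second is identical.

\emph{The new column.} The column $\bg=\binom{\bb_i}{\bh}$ generates $(N_{i+1})_{(q)}$ as a module over $B_{(q)}$, and $q[\bg]_i$ is $q$-integral and known modulo $q^2$. To obtain $C_i$, we apply the factors of $W$ one after the other. Multiplication by $y^j$ amounts to multiplying the coordinates on the right by $y^j\Id\rem P_i$ and reducing. The powers that we need come from repeated squaring. By the definition of $C_i$,
\begin{equation}\label{eq:cong}
\bb_{i+1}\equiv W\bg \mod q\,(N_i)_{(q)}.
\end{equation}
So the entries of $\bb_{i+1}$ lie in $(N_{i+1})_{(q)}$. Their multiples by $q$ lie in $N_i$, hence they lie in $N_{i+1}$ itself.

By~\eqref{eq:cong} and its analogue in the second tower, the entries of $\bb_{i+1}-\bb_{i+1}^+$ lie in $(N_i^+)_{(q)}$. They also lie in $N^+$, and $q$ annihilates $N^+/N_i^+$. This proves~(c).

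\emph{The linear system.} For a row $\bw$ of length $\tau$ and degree less than $3m/2$ in $y$, consider the equation
\begin{equation}\label{eq:sys}
\bz C_i+\bu P_i=\bw,\qquad\deg_y\bz<m/2,\quad\deg_y\bu<m/2 .
\end{equation}
Its matrix $M$ is square of size $3n/2$, and consists of $3\tau\times\tau$ Toeplitz blocks. Multiplying by $\bb_i$ shows that a solution satisfies $\bz\bb_{i+1}=\bw\bb_i/q$. So the rows of $q\Id$, taken as right-hand sides, yield $E_i$. The rows of $y^{m/2}C_i$ yield $[y^{m/2}\bb_{i+1}]_{i+1}$, and hence $P_{i+1}$.

We apply Proposition~\ref{prop:solve} to $M\bmod q^{c_i}$. If it succeeds, Lemma~\ref{lem:pert} shows that $M$ is nonsingular, so the strings of $\bb_{i+1}$ are a basis over $k(x)$. The same lemma shows that $q^2$ times each solution is known modulo $q^{c_i-2}$. We can thus test whether the solutions are $q$-integral, and if so we know them modulo $q^{c_i-4}=q^{c_{i+1}}$.

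\emph{The tests.} For every $v$ we have
\begin{equation}\label{eq:change}
[v]_{i+1}=[v]_iE_i\rem P_{i+1},
\end{equation}
which is how Line~\ref{l:conv} is carried out. Suppose that all the tests pass. Since $P_{i+1}$ is $q$-integral, the $A_{(q)}$-span of the strings of $\bb_{i+1}$ is stable under $y$. Since $E_i$ and $[\bh]_{i+1}$ are $q$-integral, it contains $\bg$. It is therefore equal to $(N_{i+1})_{(q)}$, which proves~(b).

As $q$ annihilates $N/N_{i+1}$, Line~\ref{l:q} computes the annihilator of this module. Together with Line~\ref{l:size}, this gives~(a). Exact division of $q[g_j]_{i+1}$ by $q/q_{i+1}$ restores the invariant.

\emph{The dimensions.} Division by the monic matrix $P_i$ shows that $\det M$ is, up to sign, the determinant of $\bz\mapsto\bz C_i\rem P_i$. This is $q^n$ times the determinant of the new strings in terms of the old ones. Since $q$ annihilates $N_{i+1}/N_i$, we get
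\begin{equation}\label{eq:dim}
\dim N_{i+1}/N_i=n\deg q-\deg(q\text{-part of }\det M).
\end{equation}
The last degree is returned by Proposition~\ref{prop:solve}, in view of Lemma~\ref{lem:pert}. We conclude using $\dim B/N_0=n\eps$ and $\dim B/N_0^+=n\deg U_1$.

\emph{Restarts.} There is no restart at Line~\ref{l:size} for $i=0$. For $i\geq1$ it is unlikely, by Proposition~\ref{prop:key} with $r=2^i-1$. Next, apply Lemma~\ref{lem:mix} to $N_{i+1}/\pi N_{i+1}$ for each prime $\pi$ dividing $q$. By~\eqref{eq:cong} and Nakayama's lemma, it is unlikely that $\bb_{i+1}$ fails to be a frame of $N_{i+1}$ at $q$.

When it is a frame, $E_i$, $P_{i+1}$ and $[\bh]_{i+1}$ are $q$-integral. Moreover, \eqref{eq:sys} has a $q$-integral solution whenever $\bw/q$ is $q$-integral, because $N_i\subset N_{i+1}$. So $qM^{-1}$ is $q$-integral. By Lemma~\ref{lem:pert} the same holds for the truncation of $M$, and a failure of the solver is unlikely. A run thus involves $O(\log n)$ unlikely events, and it succeeds with probability at least $1/2$.

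\emph{Cost.} We have $1\le\deg q\le6\eps/\tau$ and $c_i=O(\log n)$. Forming $q[\bh]_i$ costs $O(\tau\ell n\deg q)=O(\ell n\eps)$. By~\eqref{eq:cost}, Lines~\ref{l:C} and~\ref{l:conv} cost $\sO((\tau+\ell)n\eps)$. Line~\ref{l:solve} costs $\sO(\tau^2n\deg q)=\sO(\tau n\eps)$. Finally, $\tau$ and $\ell$ are at most $t+1$.
\end{proof}

\section{Division by a factor of the modulus}\label{sec:div}

We keep the notation of Section~\ref{sec:tower}, write $U=U_1U_2$, and assume that \texttt{Tower} has been run. Call a row $\bz$ of length $2^i$ over $S$ \emph{small} if $\deg_y\bz<n/2^i$ and $\deg_x\bz<\deg q_{i-1}$.

\begin{Lem}\label{lem:updown}
For $1\le i\le\lambda$, each of the following can be computed in $\sO(n\eps)$ operations:
\begin{enumerate}
\item[(i)] the small row $[v]_i^+\bmod q_{i-1}$, given $v\in N_i^+$ with $\deg_xv<\eps$;
\item[(ii)] the element $\bz\bb_i\bmod U$ of $B/UB$, given a small row $\bz$.
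\end{enumerate}
\end{Lem}

\begin{proof}
(i) Start from $q_0[v]_0^+=U_2v$. Given $q_j[v]_j^+\bmod q_j^2$, formula~\eqref{eq:change} gives $q_j[v]^+_{j+1}\bmod q_j^2$. If $j+1<i$, divide by $q_j/q_{j+1}$ and continue. If $j+1=i$, divide by $q_j$. The divisions are exact by Proposition~\ref{prop:tower}(a) and because $v\in N_i^+$. Each step costs $\sO(n\eps)$ by~\eqref{eq:cost}.

(ii) Since $\bb_0=(U)=(q_0)$, we have $\bz\bb_i=\bz C_{i-1}\cdots C_0/(q_1\cdots q_{i-1})$ in $B$. Compute the numerator in $S$, from left to right. The matrix $C_j$ has size $2^{j+1}\times2^j$, and degrees $O(\eps/2^j)$ in $x$ and $O(n/2^j)$ in $y$. The row that multiplies it satisfies the same degree bounds, by summing geometric series. So each product costs $\sO(4^j\cdot n\eps/4^j)=\sO(n\eps)$. Then reduce modulo $a$, with coefficients taken modulo $Uq_1\cdots q_{i-1}$, which has degree at most $7\eps$. Finally, divide by $q_1\cdots q_{i-1}$.
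\end{proof}

\paragraph{Overview of Algorithm~\ref{algo:div} ``\texttt{Divide}''}
The algorithm moves $v$ down the tower of $N^+$ by subtracting elements of $N$. It reads coordinates in one tower and applies them to the frames of the other.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$v\in N^+$ with $\deg_xv<\eps$.}
\KwOut{$w\in B$ with $\deg_xw<\deg U_2$ and $v-U_1w\in N$.}
Write $v=v_0+U_1v_1$ with $\deg_xv_0<\deg U_1$\;
\For{$i=\lambda,\dots,1$}{
 $\bz\leftarrow[v_0]_i^+\bmod q_{i-1}$;\qquad $v_0\leftarrow(v_0-\bz\bb_i)\bmod U$\;
}
\Return $v_1+v_0/U_1$\;
\caption{\texttt{Divide}$(v)$}\label{algo:div}
\end{algorithm}

\begin{Prop}[Correctness of Algorithm~\ref{algo:div}]\label{prop:div}
\texttt{Divide} is correct and costs $\sO(n\eps)$. It is $k$-linear, and it sends $U_1w$ to $w$ whenever $\deg_xw<\deg U_2$.
\end{Prop}

\begin{proof}
Suppose that $v_0\in N_i^+$ at the start of step $i$, which holds for $i=\lambda$. The element $v_0-\bz\bb_i^+$ of $N^+$ lies in $q_{i-1}(N_i^+)_{(q_{i-1})}$, hence in $(N_{i-1}^+)_{(q_{i-1})}$. As $q_{i-1}$ annihilates $N^+/N_{i-1}^+$, it lies in $N_{i-1}^+$. By Proposition~\ref{prop:tower}(c), so does $v_0-\bz\bb_i$. At the end, $v_0\in N_0^+=U_1B$, and only elements of $N$ have been subtracted. Every step is $k$-linear, and $v_0$ stays zero if it starts at zero. The cost follows from Lemma~\ref{lem:updown}.
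\end{proof}

\begin{Prop}\label{prop:colon}
Let $J$ be a piece with modulus $U=U_1U_2$, both factors being nonconstant. A Las Vegas algorithm of expected cost $\sO(tn\eps)$ computes the data needed by \texttt{Divide}, and representations of the pieces $J+\id{U_1}$ and $J:U_1$.
\end{Prop}

\begin{proof}
Run \texttt{Tower}. For $J+\id{U_1}$, reduce the $g_j$ modulo $U_1$.

The argument used for Proposition~\ref{prop:div} shows that each element of $N_i$ is congruent modulo $N_{i-1}$ to $\bz\bb_i$ for some small row $\bz$. So the sums $\sum_{i=1}^\lambda\bz_i\bb_i$, with small rows $\bz_i$, cover $N/UB$. If $v\in N$, then $\texttt{Divide}(v)\in N:U_1$. Every element $w$ of $(N:U_1)/U_2B$ arises in this way, from $v=U_1w$. Therefore
\[
(\bz_1,\dots,\bz_\lambda)\longmapsto\texttt{Divide}\Bigl(\sum\nolimits_i\bz_i\bb_i\bmod U\Bigr)
\]
is a $k$-linear map onto $(J:U_1)/\id{a,U_2}$, and it is evaluated in $\sO(n\eps)$ operations.

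Let $g'_1,\dots,g'_\mu$ be its values at random arguments, and put $J'=\id{a,U_2,g_1',\dots,g_\mu'}\subset J:U_1$. By Lemma~\ref{lem:mu}, equality holds for some choice of arguments. Equality then follows from the nonvanishing of a minor of order at most $n\eps$, whose entries are linear in the random coefficients. So it is unlikely to fail.

To check it, compute $\dim S/J'$ with \texttt{Tower}$(J',U_2)$. This is allowed, since $J'/\id{a,U_2}$ has $\mu$ generators. By~\eqref{eq:exact}, $J'=J:U_1$ if and only if $\dim S/J'=\dim S/J-\dim S/(J+\id{U_1})$. If the check fails, draw again.
\end{proof}

\section{Computation of the lexGb by splitting the modulus}\label{sec:gb}

\subsection{Balanced splittings}

\begin{Lem}\label{lem:cut}
Given a piece $J$, one can compute in $\sO(tn\eps)$ operations a monic divisor $U_1$ of $U$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $\deg U_1>3\eps/4$, and $J+\id{U_1}=\id{\gamma,U_1}$ for a monic $\gamma\in S$, which is also computed.
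\item[(b)] $\eps/4\le\deg U_1\le3\eps/4$.
\end{enumerate}
\end{Lem}

\begin{proof}
Over a field, the fast Euclidean algorithm computes the monic gcd of $a,g_1,\dots,g_\ell$ through $\ell$ successive extended gcds, in $\sO(\ell n)$ operations. Precede each inversion by a zero test. Also append zero tests that verify, coefficient by coefficient, the B\'ezout relations and the exact divisions by each gcd. Run this program over $A/\id Q$, starting with $Q=U$ and keeping $\deg Q>3\eps/4$. To test an element $z$, put $Q_j=\gcd(z^j,Q)$ and distinguish three cases.
\begin{itemize}
\item If $\deg Q_1>3\eps/4$, replace $Q$ by $Q_1$. Now $z$ is zero.
\item If $\deg Q_\eps<\eps/4$, replace $Q$ by $Q/Q_\eps$. Now $z$ is a unit and $\deg Q>\eps/2$. If $\deg Q\le3\eps/4$, stop with $U_1=Q$.
\item Otherwise, find by binary search the least $j$ with $\deg Q_j\ge\eps/4$, and stop with $U_1=Q_j$. Since $\deg Q_j\le\deg Q_{j-1}+\deg Q_1$, we have $\deg Q_j\le3\eps/4$, whether $j=1$ or $j>1$.
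\end{itemize}
Each step costs $\sO(\eps)$, and both ways of stopping give~(b). Every element tested so far is zero or a unit modulo the current $Q$. So the run reduces to a valid run over the residue field at any prime factor of $Q$, and it has $\sO(\ell n)$ steps. If it reaches the end, the verification tests have all answered zero. The verified identities then hold over $A/\id Q$, which gives~(a) with $U_1=Q$.
\end{proof}

\subsection{The staircase}

\begin{Def}
A \emph{chain} for $I$ is a list $(p_j,\gamma_j)_{1\le j\le\rho}$, with $p_j\in A$ monic and nonconstant and $\gamma_j\in S$ monic, such that $T=p_1\cdots p_\rho$ and
\[
I_{j-1}+\id{p_j}=\id{\gamma_j,p_j},\qquad\text{where }I_j=I:p_1\cdots p_j .
\]
We write $d_j=\deg_y\gamma_j$ and $e_j=\deg(p_1\cdots p_j)$. The chain is \emph{sorted} if $d_1\ge\dots\ge d_\rho$.
\end{Def}

We have $d_j\le d$, since $\gamma_j$ divides $a_0$ modulo $p_j$.

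\begin{Prop}\label{prop:chain}
A sorted chain can be computed in expected $\sO(tde)$ operations. For a sorted chain, the standard monomials of $I$ are the $x^iy^l$ such that $e_{j-1}\le i<e_j$ and $l<d_j$ for some $j$.
\end{Prop}

\begin{proof}
\emph{Computing a chain.} Starting from $J=I$, apply Lemma~\ref{lem:cut}. In case~(a), output $(U_1,\gamma)$ and, if $U_1\ne U$, continue with $J:U_1$. In case~(b), treat $J+\id{U_1}$ and then $J:U_1$. These pieces are provided by Proposition~\ref{prop:colon}. The recursion has depth $O(\log e)$, and at each depth the degrees of the moduli add up to at most $e$. This gives a chain within the stated cost.

\emph{Sorting.} Suppose that $d_j<d_{j+1}$. Since $I_{j-1}\subset I_j$, the polynomial $\gamma_{j+1}$ divides $\gamma_j$ modulo any common prime factor of $p_j$ and $p_{j+1}$. So $p_j$ and $p_{j+1}$ are coprime. For coprime $p,p'\in A$ and any ideal $K$, we have $(K:p)+\id{p'}=K+\id{p'}$. Hence exchanging the two pairs gives a chain again. A stable sort by decreasing $d_j$ is a composition of such exchanges, so it yields a sorted chain.

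\emph{Standard monomials.} Put $d_{\rho+1}=0$. We claim that every polynomial is congruent modulo $I_j$ to one of degree less than $d_{j+1}$ in $y$. This is clear for $I_\rho=S$. Going down, write $v\equiv r+p_jw\bmod I_{j-1}$ with $\deg_yr<d_j$. Since $p_jI_j\subset I_{j-1}$, we may reduce $w$ modulo $I_j$, and $d_{j+1}\le d_j$ proves the claim.

In the same way, $I_{j-1}$ contains a polynomial $\gamma_j+p_jw$ with $\deg_yw<d_j$. So the initial ideal of $I$ contains $x^{e_{j-1}}y^{d_j}$ for every $j$, as well as $x^e$. All the standard monomials are therefore among those listed. By~\eqref{eq:exact}, their number is $\dim S/I=\sum_jd_j\deg p_j$, which is the length of the list.
\end{proof}

\subsection{Normal forms and the reduced basis}

Arrange the pairs of a sorted chain, in order, at the leaves of a balanced binary tree. To the node that covers the indices $j,\dots,j'$, attach the piece $I_{j-1}+\id{p_j\cdots p_{j'}}$. The children of a node $J$ are then of the form $J+\id{U_1}$ and $J:U_1$. Starting from the root, apply Proposition~\ref{prop:colon} at every internal node. There are $O(\log e)$ levels, so the expected cost is $\sO(tde)$. The result is the data structure of Theorem~\ref{th:main}.

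\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A node $J$ with modulus $U$, and $v\in S$ with $\deg_xv<\deg U$ and $\deg_yv<n$.}
\KwOut{A polynomial congruent to $v$ modulo $J$. At the root, it is the normal form of $v$.}
\lIf{$J$ is the leaf $\id{\gamma_j,p_j}$}{\Return the remainder of $v$ by $\gamma_j$ over $A/\id{p_j}$}
$r_1\leftarrow\texttt{NormalForm}(J+\id{U_1},\ v\bmod U_1)$\;
$w\leftarrow\texttt{Divide}(v-r_1)$\;
$r_2\leftarrow\texttt{NormalForm}(J:U_1,\ w)$\;
\Return $r_1+U_1r_2$\;
\caption{\texttt{NormalForm}$(J,v)$}\label{algo:nf}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The leading monomials are read off Proposition~\ref{prop:chain}. To compute a normal form, reduce $v$ modulo $T$ and $a$, and call Algorithm~\ref{algo:nf} at the root.

By induction, $v-r_1\in J+\id{U_1}$, so \texttt{Divide} applies. Then $v\equiv r_1+U_1w\equiv r_1+U_1r_2\bmod J$. At the root, the output has the form $\sum_jp_1\cdots p_{j-1}r^{(j)}$, with $\deg_xr^{(j)}<\deg p_j$ and $\deg_yr^{(j)}<d_j$. The $j$-th term has degree less than $e_j$ in $x$ and less than $d_j$ in $y$. Since the chain is sorted, all its monomials are standard by Proposition~\ref{prop:chain}. The output is therefore the normal form of $v$. By Proposition~\ref{prop:div}, each level of the tree costs $\sO(de)$. This proves~(i).

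Each element of the reduced lexGb is a leading monomial minus its normal form. These $s$ monomials have degree at most $e$ in $x$ and at most $d$ in $y$, which proves~(ii).
\end{proof}

The theorem also applies when no modulus is given.

\begin{Cor}\label{cor:nomod}
Let $f_1,\dots,f_t\in k[x,y]$ have degrees at most $d_x\geq1$ in $x$ and $d\geq1$ in $y$, and generate a zero-dimensional ideal. Its staircase can be computed in expected $\sO(td^2d_x)$ operations. Its reduced lexGb, with $s$ elements, can be computed in expected $\sO((t+s)d^2d_x)$ operations.
\end{Cor}

\begin{proof}
Some generator, say $f_1$, has positive degree in $y$, and the $f_j$ are coprime in $k(x)[y]$. So the resultant in $y$ of $f_1$ and a random combination of the $f_j$ is nonzero, except with probability at most $d/|\Omega|$. It lies in the ideal, has degree at most $2dd_x$, and costs $\sO(d^2d_x)$~\cite{GG13}. Make it monic and use it as $T$.
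\end{proof}

For $t=2$, when the Sylvester matrix determines the basis, \cite[Thm.~1.1]{BNP26} gives the bound $\sO(m^{\omega-1}d^2d_x)$, where $m$ exceeds the degrees in $y$ of the output. Corollary~\ref{cor:nomod} replaces $m^{\omega-1}$ by $s\le m$. A full Hermite form costs $\sO(d^\omega d_x)$, which remains better for the whole basis when $s>d^{\omega-2}$.

\section{Concluding remarks}\label{sec:concl}

\paragraph{Randomization}
We do not know a deterministic algorithm with the cost of Theorem~\ref{th:main}. It would be necessary, in our approach, to find the elements of Proposition~\ref{prop:key} without random choices.

\paragraph{Thin staircases}
The bound is optimal in terms of $t,s,d,e$, but not for each individual ideal. When $I$ is zero-dimensional with $D=\dim S/I$, the reduced basis has $O(sD)$ terms, and $D$ can be much smaller than $de$. We have not proved the finer bound $\sO(tde+sD)$.

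\paragraph{Implementation}
The results are asymptotic. The algorithms have not been implemented, and we have made no attempt to reduce the logarithmic factors.

\section*{Appendix}

We prove Proposition~\ref{prop:solve}. Here ``integral'' means $q$-integral. The points that need care are the precision, since pivots are not units, and the certification of the result.

\paragraph{Reduction to a Cauchy-like matrix}
Draw $\alpha_1,\dots,\alpha_\nu,\beta_1,\dots,\beta_\nu\in\Omega$, and fail unless they are all distinct. Let $D_\alpha$ and $D_\beta$ be the corresponding diagonal matrices. Put $V=(\alpha_i^{j-1})_{i,j}$, $V'=(\beta_j^{\nu-i})_{i,j}$ and $K=VMV'$. Since $V$ and $V'$ are invertible over $k$ and can be applied in softly linear time, it suffices to treat $K$.

Let $Z$ be the matrix with ones on the subdiagonal and zeros elsewhere. The matrices $D_\alpha V-VZ$ and $V'D_\beta-ZV'$ have rank at most one, and $ZM-MZ$ is supported on $r$ rows and $r$ columns. Within the stated cost, we thus obtain \emph{generators} $G\in A^{\nu\times r'}$ and $H\in A^{r'\times\nu}$, with $r'=2r+2$, such that
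\[
D_\alpha K-KD_\beta=GH .
\]
The entry $(i,j)$ of $K$ is $(GH)_{ij}/(\alpha_i-\beta_j)$. A matrix given in this way, or any submatrix of it, is multiplied by a vector modulo $q^{O(c)}$ in $\sO(r\nu c\delta)$ operations, through $r'$ products by a Cauchy matrix~\cite{Pa01}.

If $K$ is nonsingular, put $X=qK^{-1}G$ and $Y=qHK^{-1}$. Then
\[
D_\beta(q^2K^{-1})-(q^2K^{-1})D_\alpha=-XY .
\]
So if $X$ and $Y$ are integral, then $q^2K^{-1}$ is integral, and $X,Y\bmod q^c$ allow us to apply it modulo $q^c$.

\paragraph{The recursion}
We describe a procedure that either fails, or certifies that $K$ is nonsingular and that $X$ and $Y$ are integral. In the second case it returns $X$ and $Y$ modulo $q^c$, and the degree of the $q$-part of $\det K$.

If $K$ is a scalar, fail unless $\gcd(K,q^2)$ divides $q$. Otherwise this gcd is the $q$-part of $K$, and $q/K$ is integral and easily computed modulo $q^c$.

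In general, split $K$ into four blocks $K_{ij}$ of nearly equal size, and split $G$ and $H$ accordingly. Treat $K_{11}$ recursively. The Schur complement $\Sigma=K_{22}-K_{21}K_{11}^{-1}K_{12}$ has generators
\[
G_2-K_{21}K_{11}^{-1}G_1\qquad\text{and}\qquad H_2-H_1K_{11}^{-1}K_{12}.
\]
Their multiples by $q$ are known modulo $q^c$. Fail if they are not integral. Otherwise their residues modulo $q^{c-1}$ define a matrix $\hat\Sigma\equiv\Sigma\bmod q^{c-1}$, which we treat recursively.

The two calls provide integral matrices $\Phi_1$ and $\Phi_2$, given by generators. We have $\Phi_1\equiv q^2K_{11}^{-1}\bmod q^c$ and, by Lemma~\ref{lem:pert}, $\Phi_2\equiv q^2\Sigma^{-1}\bmod q^{c-3}$. The same lemma shows that the $q$-part of $\det K$ is the product of those of $\det K_{11}$ and $\det\hat\Sigma$. By the block inversion formula, $\Phi^*=q^6K^{-1}$ is integral and congruent modulo $q^{c-3}$ to
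\[
\Phi=\begin{pmatrix}q^4\Phi_1+\Phi_1K_{12}\Phi_2K_{21}\Phi_1&-q^2\Phi_1K_{12}\Phi_2\\-q^2\Phi_2K_{21}\Phi_1&q^4\Phi_2\end{pmatrix}.
\]
One Newton step restores the precision, because
\[
\Phi^*-\bigl(2\Phi-q^{-6}\Phi K\Phi\bigr)=q^{-6}(\Phi^*-\Phi)K(\Phi^*-\Phi)\equiv0\mod q^{2c-12}
\]
and $2c-12\ge c+5$. Working modulo $q^{c+11}$, we therefore obtain $q^5X=\Phi^*G$ and $q^5Y=H\Phi^*$ modulo $q^{c+5}$. Fail unless both are divisible by $q^5$. Otherwise, return $X$ and $Y$ modulo $q^c$.

Apart from the two recursive calls, this step uses $O(r)$ products of structured matrices by vectors. The total cost is thus $\sO(r^2\nu c\delta)$.

\paragraph{Probability of success}
Call $K$ \emph{regular} if $K=LDR$, where $L$ and $R$ are integral and unit lower and upper triangular, and $D$ is diagonal with entries that divide $q$ in $A_{(q)}$.

Regularity is preserved by a perturbation that is zero modulo $q^2$. Indeed, Gaussian elimination on $D+q^2F$, with $F$ integral, has pivots equal to those of $D$ up to units and has integral multipliers. Each Schur complement that it produces is again of this form.

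If $K$ is regular, then so are $K_{11}$ and $\Sigma$, and hence $\hat\Sigma$. Moreover, $K_{21}K_{11}^{-1}$, $K_{11}^{-1}K_{12}$ and $qK^{-1}$ are integral. By induction, the procedure does not fail on a regular matrix.

Now assume that $qM^{-1}$ is integral. By the Cauchy--Binet formula, the leading minor of order $j$ of $K$ is a combination of all the minors of order $j$ of $M$. Its coefficients are products of two generalized Vandermonde determinants. These are nonzero polynomials in $\alpha$ and $\beta$, of degree at most $2\nu^2$, with coefficients $\pm1$ and pairwise disjoint supports.

Fix a prime $\pi$ dividing $q$. Except with probability $2\nu^2/|\Omega|$, the $\pi$-adic valuation of this leading minor is therefore the least valuation of a minor of order $j$ of $M$. This is also the least valuation of a minor of order $j$ of $K$. Except with probability $O(\nu^3\delta/|\Omega|)$, the nodes are distinct and this property holds for all $j$ and all $\pi$.

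In that case $K$ has a factorization $LDR$. The entries of $L$ and $R$ are quotients of minors by the leading minor of the same order, so they are integral. Then $D$ and $qD^{-1}=R(qK^{-1})L$ are integral as well. So $K$ is regular, and the algorithm succeeds.\qed

\end{document}
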